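\documentclass[leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}{Question}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\HH}{\mathbf H}
\newcommand{\BB}{\mathscr B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\face}{\operatorname{face}}
\newcommand{\supp}{\operatorname{supp}}

\title{Perfect filtering of products of stationary processes}
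\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\mb X$ be a stationary process with $k$ values and let $\mb Y$ be an ergodic binary process, independent of $\mb X$, with $\PP(Y_0=1)=p$. Ku\l aga-Przymus and M.~D.~Lema\'nczyk found a formula for $\HH(\mb X\cdot\mb Y\,|\,\mb Y)$ and left open whether the entropy has to drop when $\mb X$ is bilaterally deterministic. We show that every ergodic automorphism with entropy in $(0,p\log k)$ has a $k$-valued generator $\mb X$ which can be recovered from $(\mb X\cdot\mb Y,\mb Y)$. If $\HH(\mb Y)=0$, then the product alone determines both processes, even without independence. We find the corresponding threshold for one generator and an arbitrary family of processes $\mb Y$. For the Mirsky measure $\nu_\eta$ of any $\BB$-free set of upper density $d\in(0,1)$, the pairs $(h(\kappa),h(\nu_\eta*\kappa))$, with $\kappa$ ergodic and binary, fill exactly the closed triangle with vertices $(0,0)$, $(d,d)$, $(1,d)$. For pairwise coprime $\BB$ we also settle filtering at the threshold: it is possible precisely for the Bernoulli automorphism. In particular, multiplication is an isomorphism between some $\nu_\eta\otimes\kappa$ and the measure of maximal entropy of the square-free system.
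\end{abstract}

\tableofcontents

\section{Background and main results}

Multiplying a signal by a binary process erases a part of it. We study two aspects of this operation:
\begin{enumerate}[label=(\Alph*)]
\item whether a signal of positive entropy can be reconstructed from what is left,
\item how much entropy is lost when the erasures come from a $\BB$-free set.
\end{enumerate}
After recalling what is known about (A) and (B), we state the results and compare them with coding theory. Section~\ref{s:proofs} contains examples and proofs. The appendix deals with limits of Mirsky measures.

\subsection{The multiplicative filtering problem}

Processes are indexed by $\Z$, and logarithms are to base $2$. Fix $k\ge2$ and put $\mc X=\{0,\dots,k-1\}$. Throughout, $(\mb X,\mb Y)$ is stationary, $X_i\in\mc X$, $Y_i\in\{0,1\}$, and
\[
\mb M=\mb X\cdot\mb Y=(X_iY_i)_{i\in\Z}.
\]
We write $\mb X\amalg\mb Y$ for independence, $X_A=(X_i)_{i\in A}$, and
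\[
\HH(\mb X)=\inf_n\tfrac1n\HH(X_{[0,n)}),\qquad
\HH(\mb X|\mb Y)=\inf_n\tfrac1n\HH(X_{[0,n)}|Y_{[0,n)}).
\]

Furstenberg~\cite{Fu} introduced disjointness in order to recover $\mb X$ from $\mb X+\mb Y$. For the product, the results of Furstenberg, Peres and Weiss~\cite{FPW} give conditions for recovering $\mb Y$. The recovery of $\mb X$ was taken up by Ku\l aga-Przymus and M.~D.~Lema\'nczyk~\cite{KL}. For $\mb X\amalg\mb Y$ and $\mb Y$ ergodic with $p=\PP(Y_0=1)>0$, their main result \cite[Theorem~1.7]{KL} gives
\[
\HH(\mb M|\mb Y)=p\;\E\Big(\HH(X_0|X_A)\big|_{A=\{i<0:\,Y_i=1\}}\;\Big|\;Y_0=1\Big).
\]
Together with the trivial bound by $\HH(\mb X)$, this yields
\begin{equation}\label{bounds}
p\,\HH(\mb X)\le \HH(\mb M|\mb Y)\le\min\{\HH(\mb X),\,p\log k\}.
\end{equation}

A process is \emph{bilaterally deterministic} if each finite block is determined by the coordinates outside it. If $\mb Y$ has zero entropy and arbitrarily long runs of zeros, then $\HH(\mb M)<\HH(\mb X)$ for every $\mb X$ that is not bilaterally deterministic \cite[Corollary~1.17]{KL}. The examples without an entropy drop in \cite[Corollary~1.19]{KL} require the support of $\mb Y$ to contain an infinite arithmetic progression. The case of bilaterally deterministic $\mb X$ of positive entropy is posed there as an open problem.

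By a \emph{representation} of an automorphism $T$ of a standard probability space we mean a process $(f\circ T^i)_{i\in\Z}$ with values in $\mc X$ that generates the whole $\sigma$-algebra.

\begin{Question}\label{Q1} Let $\mb Y$ be given.
\begin{enumerate}[label=(\Alph*)]
\item Is there $\mb X\amalg\mb Y$ with $\HH(\mb M|\mb Y)=\HH(\mb X)>0$?
\item Which of the values allowed by \eqref{bounds} occur?
\item Which automorphisms have a representation that can be filtered out?
\end{enumerate}
\end{Question}

\subsection{Product type measures for \texorpdfstring{$\BB$}{B}-free systems}

For $\BB\subset\N\setminus\{1\}$, let $\mc F_\BB$ be the set of integers with no divisor in $\BB$, and let $\eta$ be its indicator. Let $\omega$ be a Haar distributed element of $\widehat\Z=\prod_{\pi\text{ prime}}\Z_\pi$. The \emph{Mirsky measure} $\nu_\eta$ is the law of the process
\begin{equation}\label{mirsky}
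Y_i=\mb 1[\,b\nmid\omega+i\text{ for all }b\in\BB\,].
\end{equation}
It is ergodic and has zero entropy, and $d=d(\BB):=\PP(Y_0=1)$ is the upper density of $\mc F_\BB$; see \cite{DKKL}. If $\mb X\sim\kappa$ and $\mb X\amalg\mb Y$, the law of $\mb M$ is denoted by $\nu_\eta*\kappa$. For $k=2$ and $\kappa$ the uniform Bernoulli measure, this is the unique measure of maximal entropy of the hereditary closure of the $\BB$-free subshift \cite{KLW,DKKL}. Ku\l aga-Przymus, M.~Lema\'nczyk and Weiss asked the following for pairwise coprime $\BB$.

\begin{Question}[{\cite{KLW}, see also \cite[Question~5(C)]{KL}}]\label{Q2}
Is there $\kappa$ with $h(\nu_\eta*\kappa)=h(\kappa)>0$?
\end{Question}

If $\BB$ contains an infinite pairwise coprime subset, as it does for the square-free integers, then by \cite{KL} such a $\kappa$ has to be bilaterally deterministic. Its existence is not decided there.

\subsection{Main technical result}

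We look for one signal that works for a whole family of processes $\mb Y$. Let $\mc M$ be the simplex of measures on $\{0,1\}^\Z$ invariant under the shift $S$, with the weak topology. A convex subset is a \emph{face} if it contains $\nu_1$ and $\nu_2$ whenever it contains $t\nu_1+(1-t)\nu_2$ for some $0<t<1$. For $\emptyset\ne\mc N\subset\mc M$, let $\face(\mc N)$ be the smallest closed face containing $\mc N$, and put
\[
p_*(\mc N)=\min\{\nu(y_0=1):\nu\in\face(\mc N)\}.
\]
If $\mc N$ consists of one ergodic measure $\nu$, then $p_*(\mc N)=\nu(y_0=1)$.

\begin{theo}[answer to Questions~\ref{Q1}(A) and~\ref{Q2}]\label{main}
Let $\emptyset\neq\mc N\subset\mc M$.
\begin{enumerate}[label=(\Alph*)]
\item Every ergodic $T$ with $0<h(T)<p_*(\mc N)\log k$ has a representation $\mb X$ with the following property. Suppose that $(\mb X,\mb Y)$ is stationary, the law of $\mb Y$ belongs to $\mc N$, and
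\begin{equation}\label{noinfo}
\HH(\mb X|\mb Y)=\HH(\mb X).
\end{equation}
Then $\mb X$ is measurable with respect to $(\mb M,\mb Y)$, and so $\HH(\mb M|\mb Y)=\HH(\mb X)$. If $\HH(\mb Y)=0$, then both $\mb X$ and $\mb Y$ are measurable with respect to $\mb M$.
\item If $\mb X$ satisfies $\HH(\mb M|\mb Y)=\HH(\mb X)$ for all $\mb Y\amalg\mb X$ with law in $\mc N$, then $\HH(\mb X)\le p_*(\mc N)\log k$.
\end{enumerate}
\end{theo}

Condition \eqref{noinfo} holds if $\mb X\amalg\mb Y$. It also holds for \emph{every} stationary coupling if $\HH(\mb Y)=0$.

\subsection{Consequences and the critical case}

\subsubsection{Answer to Question~\ref{Q1}(B)}

\begin{theo}\label{range}
Let $\mb Y$ be ergodic, with $0<p=\PP(Y_0=1)<1$. Let $\Sigma$ be the set of pairs $(\HH(\mb X),\HH(\mb M|\mb Y))$, where $\mb X\amalg\mb Y$ is ergodic, and let
\[
\Delta=\{(h,h'):ph\le h'\le\min(h,p\log k)\}.
\]
\begin{enumerate}[label=(\Alph*)]
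\item We have $\Sigma\subset\Delta$, and $\Sigma$ contains every point of $\Delta$ with $h'<p\log k$.
\item If the law of $\mb Y$ is a Mirsky measure, then $\Sigma=\Delta$.
\end{enumerate}
\end{theo}

So for every $\BB$ with $0<d<1$, the measure of maximal entropy equals $\nu_\eta*\kappa$ for an ergodic $\kappa$ with no entropy drop. Part (B) fails for general $\mb Y$, see Example~\ref{ex:full}.

\subsubsection{Answer to Question~\ref{Q1}(C)}

For ergodic $\mb Y$ and positive entropy, Theorem~\ref{main} leaves only the case $h(T)=p\log k$. We show in Proposition~\ref{bern} that $T$ then has to be Bernoulli. For the converse, call $\BB$ \emph{split} if it is the union of finite sets $\BB_1\subset\BB_2\subset\cdots$ such that all elements of $\BB\setminus\BB_K$ are coprime to all elements of $\BB_K$. Finite sets and pairwise coprime sets are split.

\begin{theo}\label{critical}
Let $\BB$ be split, with $0<d<1$, and let $T$ be ergodic with $h(T)>0$. The following are equivalent:
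\begin{enumerate}[label=(\roman*)]
\item $T$ has a representation $\mb X$ that is measurable with respect to $\mb X\cdot\mb Y$, where $\mb Y\sim\nu_\eta$ and $\mb Y\amalg\mb X$;
\item either $h(T)<d\log k$, or $T$ is Bernoulli and $h(T)=d\log k$.
\end{enumerate}
In both cases of (ii), $\mb X$ can be chosen so that $\mb X\cdot\mb Y$ determines $\mb Y$ as well.
\end{theo}

For pairwise coprime $\BB$, the measure of maximal entropy is known to be abstractly isomorphic to the product of $\nu_\eta$ and a Bernoulli shift~\cite{KLW}. By Theorem~\ref{critical} and Lemma~\ref{sat} below, coordinatewise multiplication can serve as the isomorphism.

\begin{rema}
For sets $\BB$ that are not split, our results decide (i) for all ergodic automorphisms of positive entropy except one. We do not know whether (i) always holds for the Bernoulli automorphism of entropy $d\log k$.
\end{rema}

\subsubsection{One signal for all \texorpdfstring{$\BB$}{B}-free systems}

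\begin{coro}\label{universal}
Let $0<p<1$ and let $T$ be ergodic with $h(T)>0$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $h(T)<p\log k$;
\item $T$ has a representation, with law $\kappa$, such that for every $\BB$ with $d(\BB)\ge p$ multiplication maps every joining of $\nu_\eta$ and $\kappa$ isomorphically onto its image;
\item $T$ has a representation, with law $\kappa$, such that $h(\nu_\eta*\kappa)=h(\kappa)$ for every $\BB$ with $d(\BB)\ge p$.
\end{enumerate}
\end{coro}

\subsection{Dictionary between filtering and coding theory}

The passage from $\mb X$ to $(\mb M,\mb Y)$ is an erasure channel, $p\log k$ is its capacity, and a representation that can be filtered out is a zero-error stationary code. The noiseless case is Krieger's generator theorem~\cite{Kr}. Ornstein and Weiss~\cite{OW} constructed bilaterally deterministic generators, that is, generators that survive any finite set of erasures. Zero-error stationary codes for noisy channels were obtained by Gray, Ornstein and Dobrushin~\cite{GOD} for Bernoulli sources and by Kieffer~\cite{Ki} for ergodic sources; see also \cite{Ki80}. These zero-error theorems concern one channel, subject to ergodicity and continuity assumptions, and entropy strictly below capacity. We claim no novelty for recovery from $(\mb M,\mb Y)$ in that setting, for instance for one i.i.d.\ process $\mb Y$. Theorem~\ref{main} allows processes $\mb Y$ with discrete spectrum, arbitrary families of processes, and dependence. Theorems~\ref{range}(B) and~\ref{critical} work exactly at capacity.

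The proof of Theorem~\ref{main} repaints Rokhlin towers with random codes, a classical method presented for example in~\cite{AW}. We remove the randomness by letting the signal announce which code is in use, in the spirit of Ahlswede's elimination technique~\cite{Ah}. At capacity we use Baire category, as is done for other coding theorems in~\cite{BKS}. The synchronization in Lemma~\ref{header} is a form of coupling from the past~\cite{PW}.

\section{Examples, comments and proofs}\label{s:proofs}

\subsection{Three lemmas and some examples}

We use standard entropy theory, as in~\cite{Gl}. For finitely-valued jointly stationary processes,
\[
\HH(\mb U|\mb V)=\HH(\mb U,\mb V)-\HH(\mb V)=\HH(U_0|U_{(-\infty,0)},\mb V).
\]
This is an affine and upper semicontinuous function of the joint law. The Pinsker algebra $\Pi(\mb U)$ equals $\bigcap_j\sigma(U_{(-\infty,j)})$.

\begin{lema}\label{relind}
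If $\HH(\mb U|\mb V)=\HH(\mb U)$, then $\mb U$ and $\mb V$ are conditionally independent given $\Pi(\mb U)$.
\end{lema}
\begin{proof}
By the chain rule, $\HH(U_{[j,j+n)}|U_{(-\infty,j)},\mb V)=n\HH(\mb U)=\HH(U_{[j,j+n)}|U_{(-\infty,j)})$ for all $j$ and $n$. Hence $\PP(G|\mb U)=\PP(G|U_{(-\infty,j)})$ for $G\in\sigma(\mb V)$ and every $j$. So $\PP(G|\mb U)$ is $\Pi(\mb U)$-measurable.
\end{proof}

\begin{lema}\label{getY}
If $\HH(\mb Y)=0$ and $\PP(X_0\ne0|\Pi(\mb X))>0$ a.s., then $\mb Y$ is measurable with respect to $\mb M$.
\end{lema}
\begin{proof}
Let $\widetilde\Pi=\Pi(\mb X,\mb Y)$. Every set in $\widetilde\Pi$ generates a zero entropy process. By Lemma~\ref{relind}, $\PP(G|\widetilde\Pi)=\PP(G|\Pi(\mb U))$ for $G\in\sigma(\mb U)$, where $\mb U$ is $\mb X$ or $\mb M$. Since $Y_0$ is $\widetilde\Pi$-measurable,
\[
\PP(M_0\ne0|\Pi(\mb M))=\PP(M_0\ne0|\widetilde\Pi)=Y_0\,\PP(X_0\ne0|\Pi(\mb X)).
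\]
Thus $Y_0=1$ exactly when the left-hand side is positive.
\end{proof}

Call a finite set $A\subset\Z$ \emph{admissible} if $\PP(Y_i=1\text{ for all }i\in A)>0$. Subsets and translates of admissible sets are admissible.

\begin{lema}\label{sat}
Let $\mb X\amalg\mb Y$ and $p=\PP(Y_0=1)$. Then $\HH(\mb M|\mb Y)\le p\log k$, with equality if and only if $X_A$ is uniform on $\mc X^A$ for every admissible $A$.
\end{lema}
\begin{proof}
We have $\HH(M_{[0,n)}|Y_{[0,n)})=\sum_A\PP(\supp\mb Y\cap[0,n)=A)\,\HH(X_A)\le np\log k$. Since $\HH(\mb M|\mb Y)$ is an infimum, it equals $p\log k$ if and only if equality holds here for all $n$.
\end{proof}

\begin{exam}\label{ex:full}
Suppose that $0<p<1$ and that $\mb Y$ has arbitrarily long runs of ones. All finite sets are then admissible, so $\HH(\mb M|\mb Y)=p\log k$ forces $\mb X$ to be i.i.d.\ and uniform. The only point of $\Sigma$ on the upper edge of $\Delta$ is $(\log k,p\log k)$. In particular, the strict upper bound on $h(T)$ in Theorem~\ref{main}(A) is needed in general.
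\end{exam}

\begin{exam}
Let $\nu_j$ be the invariant measure on the periodic orbit with period word $1^j0^j$. Each $\nu_j$ is ergodic with $\nu_j(y_0=1)=1/2$. However, $\nu_j$ tends to the average of the two fixed points, so $p_*(\{\nu_j:j\ge1\})=0$. No signal of positive entropy works for all the $\nu_j$. This is why faces appear in Theorem~\ref{main}.
\end{exam}

\begin{exam}
Let $\BB$ be infinite and pairwise coprime, with $d>0$. By \cite[Corollary~1.17]{KL}, the processes given by Theorem~\ref{main}(A) for $\mc N=\{\nu_\eta\}$ are bilaterally deterministic. Applying this to another such set, of density close to $1$, we get bilaterally deterministic processes with entropy above $d\log k$. These do lose entropy for $\BB$. So both behaviours occur in the class left open in~\cite{KL}.
\end{exam}

\subsection{Proof of the main technical result (Theorem~\ref{main})}

\subsubsection{Part (A)}

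Write $h=h(T)$ and $p=p_*(\mc N)$. By Krieger's theorem~\cite{Kr}, we may assume that $T$ is the shift on $(\mc Z^\Z,\mu)$ with $\mc Z$ finite. Let $\mb Z$ be the coordinate process and $\Pi=\Pi(\mb Z)$.

Let $\mc R$ be the set of laws $\rho$ of stationary pairs $(\mb Z,\mb Y)$ such that $\mb Z\sim\mu$, the law of $\mb Y$ is in $\face(\mc N)$, and $\HH(\mb Z|\mb Y)=h$. The measure $\mu$ is ergodic, and $h$ is the maximum of the affine upper semicontinuous function $\HH(\mb Z|\mb Y)$. Hence $\mc R$ is a closed face of the simplex of invariant measures on $\mc Z^\Z\times\{0,1\}^\Z$. In particular, it is closed under conditioning on invariant sets of positive measure.

A bounded Borel function of $(z,y)$, or a Borel set, is \emph{tame} if it depends on $z$ and on finitely many coordinates of $y$. For tame $\phi$, the map $\rho\mapsto\int\phi\,d\rho$ is continuous on $\mc R$. To see this, write $\phi=\sum_v\phi_v(z)\mb 1[y_{[-w,w]}=v]$ and approximate each $\phi_v$ in $L^1(\mu)$ by continuous functions.

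\begin{lema}\label{dini}
Let $\phi$ be tame, with $\int\phi\,d\rho\le c$ for all $\rho\in\mc R$. Put $\psi_m=(\frac1m\sum_{i<m}\phi\circ S^i-c)^+$. Then $\sup_{\rho\in\mc R}\int\psi_m\,d\rho\to0$ as $m\to\infty$ along powers of $2$.
\end{lema}
\begin{proof}
Conditioning on invariant sets shows that the ergodic averages of $\phi$ have limit at most $c$, $\rho$-a.e. So $\int\psi_m\,d\rho\to0$ for each $\rho\in\mc R$. These integrals are continuous in $\rho$, and by convexity they do not increase when $m$ is doubled. Apply Dini's theorem.
\end{proof}

A \emph{code} is a Borel map $f\colon\mc Z^\Z\to\mc X$. It defines $X_i=f(S^i\mb Z)$ and hence $\mb M$. We call it \emph{positive} if $\mu(f\ne0|\Pi)>0$ a.e. A \emph{decoder of width $w$} is a function $D$ of $(M_{[-w,w]},Y_{[-w,w]})$ with values in $\mc Z$. Let $\Err(f,D)$ be the tame set on which its value differs from $Z_0$, and put
\[
e(f,D)=\sup_{\rho\in\mc R}\rho(\Err(f,D)).
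\]
For $B\subset\mc Z^\Z$ write $\partial(B)=\mu(B\triangle SB)$. Changing $f$ on $B$ increases $\rho(\Err(f,D))$ by at most
\begin{equation}\label{stab}
\mu\Big(\bigcup_{|i|\le w}S^iB\Big)\le\mu(B)+2w\,\partial(B).
\end{equation}

We first find finitely many codes that are good on average.

\begin{lema}\label{random}
For each $\alpha\in(0,1]$ there is $\delta(\alpha)>0$, with $\delta(1)=1$, such that the following holds. Let $e(f,D)\le\delta(\alpha)$ and $\eps>0$. Then there are a set $B$ with $\mu(B)\le\alpha$ and $\partial(B)<\eps$, codes $f_1,\dots,f_r$ equal to $f$ outside $B$, and decoders $D_1,\dots,D_r$ such that
\[
\frac1r\sum_{j=1}^r\rho(\Err(f_j,D_j))<\eps\qquad\text{for all }\rho\in\mc R.
\]
\end{lema}
\begin{proof}
Fix $\gamma>0$ with $h+3\gamma<(p-\gamma)\log k$. Let $N$ be large and $L=\lfloor\alpha N\rfloor$. If $\alpha<1$, choose $\delta=\delta(\alpha)$ so small that, for all large $N$, Hamming balls of radius $2\delta N$ in $\mc Z^{N-L}$ have at most $2^{\gamma L}$ elements. For $\alpha=1$ this holds with $\delta=1$. Let $w$ be the width of $D$. All estimates below are for $N\to\infty$, uniformly in $\rho\in\mc R$.

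By the Shannon--McMillan theorem, there is $\mc G\subset\mc Z^L$ with $|\mc G|\le2^{(h+\gamma)L}$ and $\mu(Z_{[0,L)}\in\mc G)=1-o(1)$. By the strong Rokhlin lemma, there is a set $F$, independent of $Z_{[0,L)}$, such that $F,SF,\dots,S^{N-1}F$ are disjoint and have total measure $1-o(1)$. Put $B=\bigcup_{i<L}S^iF$. Then $\mu(B)\le\alpha$ and $\partial(B)\le2/N$.

Our codes are indexed by all maps $\Psi\colon\mc Z^N\to\mc X^L$. We let $f_\Psi=f$ outside $B$ and
\[
f_\Psi(S^iz)=\Psi(z_{[0,N)})_i\qquad(z\in F,\ 0\le i<L).
\]
The decoder $D_\Psi$ first applies $D$ at each time $i\in(-N,N)$ and obtains guesses $\widehat Z_i$. For $t\in(-N,0]$, let $A_t=\{i\in[0,L):Y_{t+i}=1\}$. The decoder \emph{accepts} a pair $(t,u)$, where $u\in\mc Z^N$, if
\begin{enumerate}[label=(\alph*)]
\item $|A_t|\ge(p-\gamma)L$;
\item $u_{[0,L)}\in\mc G$, and $u_i\ne\widehat Z_{t+i}$ for at most $2\delta N$ indices $i\in[L,N)$;
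\item $\Psi(u)_i=X_{t+i}$ for all $i\in A_t$.
\end{enumerate}
If exactly one pair is accepted, the output is $u_{-t}$. Otherwise it is a fixed symbol.

\emph{The true pair is accepted.} Call $(z,y)$ \emph{regular} if $z\in F$, $z_{[0,L)}\in\mc G$, $\sum_{i<L}y_i\ge(p-\gamma)L$, and $S^i(z,y)\in\Err(f,D)$ for at most $2\delta N-2w$ indices $i\in[0,N)$. For $\phi,c$ as in Lemma~\ref{dini} with $|\phi|\le1$, and for $n\le N$, we have
\[
\sum_{i<n}\phi\circ S^i-cn\le2m+\sum_{i<N}\psi_m\circ S^i.
\]
The integral of the right-hand side over $\{z\in F\}$ is at most $2m/N+\int\psi_m\,d\rho$. So the positive part of the left-hand side has integral $o(1)$ over this set. Take $(\phi,c,n)=(-y_0,-p,L)$ and $(\mb 1_{\Err(f,D)},\delta,N)$. Markov's inequality and the choice of $F$ show that the non-regular points with $z\in F$ have measure $o(1/N)$.

Thus, with $\rho$-probability $1-o(1)$, the point $S^{t_0}(z,y)$ is regular for some $t_0\in(-N,0]$. The codes $f$ and $f_\Psi$ give the same symbols on $[t_0+L,t_0+N)$. So they give the same guesses there, except within $w$ of the ends. Therefore the \emph{true pair} $(t_0,z_{[t_0,t_0+N)})$ is accepted for every $\Psi$.

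\emph{Other pairs are rarely accepted.} Fix such a point $(z,y)$ and choose $\Psi$ uniformly at random. The window $[-N-w,N+w]$ meets at most four intervals $[t,t+N)$ with $S^tz\in F$. Let $U$ be the set of the corresponding words $z_{[t,t+N)}$. All that the decoder sees is determined by $\Psi|_U$. Given $\Psi|_U$, at most $N2^{(h+2\gamma)L}$ pairs satisfy (a) and (b). Each of them with $u\notin U$ satisfies (c) with probability at most $k^{-(p-\gamma)L}$. Together they contribute at most $N2^{-\gamma L}$.

Now let $u\in U$, and suppose that $(t,u)$ satisfies (a) and is not the true pair. Each $X_{t+i}$ is either a constant or one of the independent variables $\Psi(u')_{i'}$. It is not the variable $\Psi(u)_i$, since that would mean $S^tz\in F$ and $z_{[t,t+N)}=u$. So (c) ties each of $|A_t|$ distinct variables to a constant or to another variable. This removes at least $|A_t|/2$ degrees of freedom, so (c) has probability at most $k^{-|A_t|/2}$. These pairs contribute at most $4Nk^{-(p-\gamma)L/2}$.

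Integrating over $(z,y)$, we see that the average of $\rho(\Err(f_\Psi,D_\Psi))$ over $\Psi$ is $o(1)$.
\end{proof}

A good index $j$ may depend on $\rho$. To get a single code we use $f_1,\dots,f_r$ in turn. This is where \eqref{noinfo} and the positivity of $h$ enter.

\begin{lema}\label{improve}
Let $e(f,D)\le\delta(\alpha)$ and $\eps>0$. There are a positive code $f'$, a decoder $D'$ and a set $B'$ such that $f'=f$ outside $B'$ and
\[
\mu(B')\le\alpha+3\eps,\qquad\partial(B')\le7\eps,\qquad e(f',D')\le7\eps.
\]
\end{lema}
\begin{proof}
Take $B$, $f_j$, $D_j$ from Lemma~\ref{random}. Repeating the list, we may assume that $r>1/\eps$. Let $w$ be a common width of the $D_j$. By Sinai's theorem, $T$ has a non-trivial Bernoulli factor $\mc V$. It is independent of $\Pi$. Choose $E\in\mc V$ with $0<\mu(E)<\eps/(2w+1)$ and redefine every $f_j$ to be $1$ on $E$. The codes become positive, and their average error stays below $2\eps$.

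Let $Q_{j,m}=\{(z,y):f_j(S^iz)y_i=0\text{ for }0\le i<m\}$. We claim that, for large $m$,
\begin{equation}\label{runs}
\rho(Q_{j,m})<\eps/r^2\qquad(1\le j\le r,\ \rho\in\mc R).
\end{equation}
By Dini's theorem, it suffices to show that $\bigcap_mQ_{j,m}$ is null for each $\rho\in\mc R$. This set is invariant modulo $\rho$. If it had positive measure, conditioning on it would give $\rho'\in\mc R$ with $\rho'(f_j\ne0,Y_0=1)=0$. But by Lemma~\ref{relind} this probability equals $\int\mu(f_j\ne0|\Pi)\,\rho'(Y_0=1|\Pi)\,d\mu$. It is positive because $f_j$ is positive and $p>0$. This proves the claim, and we fix such an $m$.

Take $\ell>(2w+m)/\eps$ and a Rokhlin tower in $\mc V$ of height $(r+1)\ell$ and measure greater than $1-\eps$. Put $\theta=j$ on the levels in $[j\ell,(j+1)\ell)$, for $0\le j\le r$, and $\theta=0$ outside the tower. Then $\mu(\theta=0)<2\eps$. Define
\[
f'(z)=f_{\theta(z)}(z),\quad\text{where }f_0\equiv0,\qquad B'=B\cup E\cup\{\theta=0\}.
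\]
The bounds for $B'$ are immediate. The decoder $D'$ finds the least $j\in[1,r]$ such that $\mb M$ vanishes on $[-j\ell,-j\ell+m)$, and applies $D_j$. If there is no such $j$, it outputs a fixed symbol.

Suppose that $z$ lies on the level $j\ell+i$ with $j\ge1$ and $w\le i<\ell-w-m$. Then $f'$ and $f_j$ give the same symbols on $[-w,w]$. Moreover, $D'$ selects $j$ unless $S^{-j'\ell}(z,y)\in Q_{j-j',m}$ for some $1\le j'<j$. By \eqref{runs},
\begin{equation}\label{share}
\rho(\Err(f',D'))\le4\eps+\sum_{j=1}^r\rho\big(\Err(f_j,D_j)\cap\{\theta=j\}\big).
\end{equation}

We are still free to replace the tower by its image under $S^n$. For $C\in\mc V$ and Borel $G\subset\mc Z^\Z$,
\begin{equation}\label{mix}
\|\mu(G\cap S^nC|\Pi)-\mu(C)\mu(G|\Pi)\|_1\to0\qquad(n\to\infty).
\end{equation}
Indeed, the function in \eqref{mix} is $\E((\mb 1_G-\mu(G|\Pi))\mb 1_{S^nC}|\Pi)$. If $C$ is replaced by a close set depending on $Z_{[-a,a]}$, the norm is at most $\|\mu(G|Z_{(-\infty,a-n]})-\mu(G|\Pi)\|_1$, which tends to $0$ by the reverse martingale theorem.

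Write a tame set as a finite disjoint union $Q=\bigcup_vG_v\times[v]$, where the $[v]$ are cylinders. By Lemma~\ref{relind} and \eqref{mix},
\[
\rho(Q\cap S^nC)=\sum_v\int\mu(G_v\cap S^nC|\Pi)\,\rho([v]|\Pi)\,d\mu\longrightarrow\mu(C)\rho(Q),
\]
uniformly in $\rho\in\mc R$. We have $\mu(\theta=j)\le1/r$ for $j\ge1$. So for large $n$ the sum in \eqref{share} is below $3\eps$ for all $\rho\in\mc R$. Finally, $\mc V$ is mixing, so for large $n$ the set $E\cap\{\theta\ne0\}\in\mc V$ has positive measure. We have $f'=1$ on this set, and hence $f'$ is positive.
\end{proof}

We now iterate. Let $\alpha_n=2^{-n}$ for $n\ge0$. Starting from any code and any decoder, apply Lemma~\ref{improve} with $\alpha_0,\alpha_1,\dots$ in turn. We obtain positive codes $f^{(n)}$, decoders $D^{(n)}$ of widths $w_n$, and sets $B_n$ outside which $f^{(n)}=f^{(n-1)}$. Put
\[
g_j=\mb 1[f^{(j)}\ne0]\big/\mu(f^{(j)}\ne0|\Pi),
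\]
so that $\E(g_j|\Pi)=1$. Taking $\eps$ small enough at step $n$, we ensure that
\[
e(f^{(n)},D^{(n)})\le\min\{\alpha_n,\delta(\alpha_{n+1})\},\qquad
\mu\Big(\bigcup_{|i|\le w_j}S^iB_n\Big)\le2\alpha_n,\qquad\int_{B_n}g_j\,d\mu\le2\alpha_n
\]
for all $j<n$. The second bound comes from \eqref{stab}. For the third, ergodicity shows that $g_j-1$ is an $L^1$-limit of functions $\phi-\phi\circ S$ with $\phi$ bounded. Hence $\int_Bg_j\,d\mu-\mu(B)\to0$ as $\partial(B)\to0$.

By the Borel--Cantelli lemma, the codes converge a.e.\ to a code $f$, and $e(f,D^{(j)})\le3\alpha_j$ for all $j$. Let $\mb X$ be the process defined by $f$. Then $\mb Z$ is measurable with respect to $(\mb M,\mb Y)$ under every $\rho\in\mc R$. Taking a product measure $\rho$ and fixing a typical $y$, we see that $\mb X$ determines $\mb Z$. So $\mb X$ is a representation of $T$, and every pair $(\mb X,\mb Y)$ as in the theorem comes from some $\rho\in\mc R$. This proves the first assertion.

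Let $C=\{\mu(f\ne0|\Pi)=0\}$. Then $C\in\Pi$ and $f=0$ a.e.\ on $C$, whereas $f^{(j)}\neq0$ wherever $g_j\neq0$. Therefore
\[
\mu(C)=\int_Cg_j\,d\mu\le\sum_{n>j}\int_{B_n}g_j\,d\mu\le2\alpha_j\qquad\text{for all }j.
\]
So $f$ is positive, and the assertion for $\HH(\mb Y)=0$ follows from Lemma~\ref{getY}.\qed

\subsubsection{Part (B)}

For fixed $\mb X$ and $\mb Y\amalg\mb X$, the quantity $\HH(\mb M|\mb Y)$ is an affine upper semicontinuous function of the law of $\mb Y$, bounded by $\HH(\mb X)$. So the laws for which it equals $\HH(\mb X)$ form a closed face. This face contains $\face(\mc N)$, and Lemma~\ref{sat} gives the result.\qed

\subsection{The range of entropies: proof of Theorem~\ref{range}}

\subsubsection{Part (A)}

The inclusion $\Sigma\subset\Delta$ is \eqref{bounds}. The edge $h'=ph$ is given by i.i.d.\ processes, and the points with $0<h=h'<p\log k$ by Theorem~\ref{main}. Let $\zeta$ be an interior point of $\Delta$. For some $0<h<p\log k$, it is interior to the triangle with vertices
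\[
v_1=(0,0),\qquad v_2=(h,h),\qquad v_3=(\log k,p\log k).
\]
These are realized by the zero process $\mb X^1$, a representation $\mb X^2$ of a Bernoulli shift given by Theorem~\ref{main}, and the uniform i.i.d.\ process $\mb X^3$. Let $U$ be uniform on $\mathbb R/\Z$, and take $\mb X^1,\mb X^2,\mb X^3,U,\mb Y$ independent.

Given a probability vector $s=(s_1,s_2,s_3)$, cut the circle into consecutive arcs of these lengths, starting at $0$. For a small irrational $\vartheta>0$, let $V_i$ be the index of the arc containing $U+i\vartheta$, and put $X_i=X_i^{V_i}$. This process is ergodic, being a factor of the product of a Bernoulli shift and an ergodic rotation. By Fano's inequality, $\Gamma(s)=(\HH(\mb X),\HH(\mb M|\mb Y))$ is continuous in $s$.

Since $\HH(\mb V)=0$, both entropy rates can be computed conditionally on $\mb V$. Each set $J_j=\{i\in[0,n):V_i=j\}$ is a union of at most $\vartheta n+2$ intervals, and $\E|J_j|=s_jn$. If $J$ is a union of $a$ intervals and $\mb W$ is $\mc X$-valued and jointly stationary with $\mb Y$, the chain rule gives
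\[
|J|\,\HH(\mb W|\mb Y)\le\HH(W_J|\mb Y)\le|J|\,\HH(W_0|W_{[-m,0)},\mb Y)+am\log k
\]
for every $m$. Apply this to $\mb W=\mb X^j$ and $\mb W=\mb X^j\cdot\mb Y$ with $J=J_j$, and sum over $j$ using conditional independence. We get $\Gamma(s)\to\Gamma_0(s):=\sum_js_jv_j$ as $\vartheta\to0$, uniformly in $s$.

Take a closed disc around $\zeta$ inside the triangle $v_1v_2v_3$. For small $\vartheta$, the map $\xi\mapsto\zeta+\xi-\Gamma(\Gamma_0^{-1}\xi)$ sends this disc into itself. Brouwer's theorem gives $s$ with $\Gamma(s)=\zeta$.\qed

\subsubsection{Part (B)}

We use the following form of Carath\'eodory's theorem.

\begin{lema}\label{cara}
Let $\lambda$ be a probability measure on a finite set, and let $\pi_1,\dots,\pi_r$ map this set into finite sets $E_1,\dots,E_r$. There is a probability measure with the same images under all the $\pi_i$ whose support has at most $\sum_i|E_i|$ points.
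\end{lema}
\begin{proof}
Take a measure with these images and with minimal support. A support with more than $\sum_i|E_i|$ points carries a non-zero signed measure whose images all vanish. Adding a suitable multiple of it would reduce the support.
\end{proof}

Let $\mb Y\sim\nu_\eta$, so that $p=d$. Let $\mc K$ be the compact set of invariant measures on $\mc X^\Z$ whose marginals on all admissible sets are uniform. By Lemma~\ref{sat}, it is the closed face on which $\HH(\mb M|\mb Y)$ attains its maximum $d\log k$. In particular, $h(\kappa)\ge d\log k$ on $\mc K$.

For $\eps>0$, the set $\{\kappa\in\mc K:h(\kappa)<(d+\eps)\log k\}$ is open in $\mc K$. We show that it is dense. By \eqref{mirsky}, there is a finite $\BB'\subset\BB$ with $d':=d(\BB')<d+\eps$. Let $N$ be the period of $\mc F_{\BB'}$. Every admissible set lies in one of the $N$ translates $P$ of $\mc F_{\BB'}$.

Given $\kappa\in\mc K$ and $j\ge1$, take a large multiple $n$ of $N$. Apply Lemma~\ref{cara} to the marginal of $\kappa$ on $[0,n)$, preserving its marginals on the sets $P\cap[0,n)$ and on all subintervals of length $j$. The resulting measure is supported on at most $Nk^{d'n}+nk^j$ words. Concatenate independent words with this law, and shift by a uniform element of $[0,n)$. We obtain a measure in $\mc K$ whose marginal on $[0,j)$ is within $j/n$ of that of $\kappa$ in total variation. Its entropy is at most $d'\log k+o(1)$. This proves density.

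By Baire's theorem, some $\kappa\in\mc K$ has entropy $d\log k$. Almost all its ergodic components lie in the closed face $\mc K$, and hence have entropy $d\log k$. So $(d\log k,d\log k)\in\Sigma$. Take a process realizing this point, and replace each symbol independently, with probability $s$, by a fresh uniform symbol. The new process is ergodic and its law is in $\mc K$. Its entropy moves continuously from $d\log k$ to $\log k$ as $s$ goes from $0$ to $1$. This gives the upper edge of $\Delta$.\qed

\subsection{\texorpdfstring{$\BB$}{B}-free systems: proof of Theorem~\ref{critical}}

\subsubsection{Necessity of the Bernoulli property}

\begin{prop}\label{bern}
Let $\mb X$ be ergodic, $\mb X\amalg\mb Y$, and $\HH(\mb X)=\PP(Y_0=1)\log k>0$. If $\mb X$ is measurable with respect to $(\mb M,\mb Y)$, then $\mb X$ is isomorphic to a Bernoulli shift.
\end{prop}
\begin{proof}
We have $\HH(\mb M|\mb Y)=\HH(\mb X)$, so equality holds in Lemma~\ref{sat}. Put $\xi_i=X_i$ if $Y_i=1$, and let $\xi_i$ be a fresh uniform symbol otherwise. Then $\xi$ is i.i.d.\ and independent of $\mb Y$, and $X_i=F(S^i\mb Y,S^i\xi)$ for a Borel function $F$.

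Fix $n$. For $j\in\Z$, let $\xi^{(j)}$ agree with $\xi$ on $I_j=[jn,(j+1)n)$ and consist of fresh uniform symbols elsewhere. Put $X'_i=F(S^i\mb Y,S^i\xi^{(j)})$ for $i\in I_j$. Given $\mb Y$, the blocks $X'_{I_j}$ are independent. Each has the law of $X_{[0,n)}$, because $\mb X\amalg\mb Y$. So they are i.i.d.\ unconditionally as well.

Given $\eps>0$, the function $F$ agrees, outside a set of probability $\eps$, with a function of $(\mb Y,\xi_{[-w,w]})$ for some $w$. Hence $\frac1n\sum_{i\in I_j}\PP(X_i\ne X_i')\le2\eps+2w/n$. Thus the independent concatenations of $n$-blocks of $\mb X$ converge to $\mb X$ in the $\bar d$-metric, that is, $\mb X$ is almost block independent. Such processes are factors of i.i.d.\ processes \cite{Sh}, \cite[Section~IV.1]{Shb}. Non-trivial factors of Bernoulli shifts are Bernoulli~\cite{Or}.
\end{proof}

\subsubsection{Two auxiliary constructions}

Let $P_0\subset\Z$ be a non-empty periodic set with least period $N$, and let $\mc P$ be the family of its $N$ translates. We want words whose restriction to each $P\in\mc P$ is \emph{exactly} uniform, and which can still be decoded from that restriction. We identify $\mc X$ with $\Z/k\Z$.

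Let $I$ be an interval whose length is a positive multiple of $N$. To \emph{write $\beta\in\mc X$ on $I$ for $P$} means to choose $x_I$ uniformly subject to $\sum_{i\in I\cap P}x_i=\beta$, using fresh randomness. Then $x_{I\cap P}$ determines $\beta$, and it is uniform if $\beta$ is uniform. For $P'\in\mc P\setminus\{P\}$, the sets $I\cap P$ and $I\cap P'$ are distinct and have the same size. So $I\cap P\not\subset P'$, and $x_{I\cap P'}$ is uniform whatever the value of $\beta$.

For arrays indexed by pairs $(s,t)$, we put $P^*=\{(s,t):s+t\in P\}$. A \emph{row} is a set of entries with $t$ fixed.

\begin{lema}\label{rect}
Let $\lambda$ be a law on $\mc X^{[0,n)}$ that is uniform on $P\cap[0,n)$ for every $P\in\mc P$, and let $\eps>0$. There are integers $m\ge m_0\ge(1-\eps)m$ and a random array $W$ indexed by $[0,n)\times[0,m)$ such that
\begin{enumerate}[label=(\alph*)]
\item each of the first $m_0$ rows has law $\lambda$;
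\item for every $P\in\mc P$, the restriction $W_{P^*}$ is uniform;
\item for every $P\in\mc P$, the first $m_0$ rows can be computed from $W_{P^*}$ with error probability less than $\eps$.
\end{enumerate}
\end{lema}
\begin{proof}
Choose $b$ with $2Nk^{-b}<\eps$, and let $m_0$ be a large multiple of $N$. All the sets $P^*$ have the same number $a\ge m_0/N$ of points in $[0,n)\times[0,m_0)$. An array of $m_0$ independent rows with law $\lambda$ is uniform on each $P^*$. By Lemma~\ref{cara}, there is an array $U$ with the same marginals on the rows and on the sets $P^*$, which takes at most $Nk^a+m_0k^n\le2Nk^a$ values.

For each $P$ and each value $v$ of $U_{P^*}$, cut $[0,1)$ into intervals of lengths $\PP(U=u|U_{P^*}=v)$, one for each possible $u$. Choose $G_P$ uniformly in the interval that belongs to $U$. Then $G_P$ is uniform on $[0,1)$ and independent of $U_{P^*}$. The value of $U_{P^*}$ and the first $b$ digits of $G_P$ in base $k$ determine $U$, unless the corresponding $k$-adic interval has a cut point in its interior. Since $U_{P^*}$ is uniform on $k^a$ values, the expected number of cut points is at most $2N$. So the exceptional event has probability at most $2Nk^{-b}<\eps$.

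Add $bN^2$ rows, so that $m=m_0+bN^2$. Divide the new part of the column $s=0$ into $bN$ intervals of length $N$. For each $P$, write the $b$ digits of $G_P$ for $P$ on $b$ of these intervals. Fill the other new entries with fresh uniform symbols. Now (a) and (c) hold, and $m_0\ge(1-\eps)m$ for large $m_0$.

To check (b), fix $P$. The digits of $G_P$ are uniform and independent of $U_{P^*}$. So $U_{P^*}$ and the restrictions to $P^*$ of the intervals written for $P$ are jointly uniform. The remaining new entries in $P^*$ are uniform and independent of all these.
\end{proof}

The decoder will also have to locate the copies of $W$. Since it sees an i.i.d.\ sequence, no word can be reserved as a marker. We use the following substitute.

Let $w=N+2N+\dots+N^2$. To put a \emph{header with value $\beta$ at $t$}, divide $[t,t+w)$ into consecutive intervals $I_{t,1},\dots,I_{t,N}$ with $|I_{t,j}|=jN$, and write $\beta$ on $I_{t,j}$ for $P_0+t+j$. Given $\ell\ge2w$, let $\mc H\subset\Z$ be the stationary renewal process with gaps uniform on $\{\ell,\dots,\ell+k-1\}$. At each $t\in\mc H$ put a header with value $\beta$, where $t+\ell+\beta$ is the next point of $\mc H$. Fill all other sites with fresh uniform symbols. Call the resulting process $\mb C$. The pair $(\mb C,\mc H)$ is stationary.

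\begin{lema}\label{header}
For every $P\in\mc P$, the restriction $C_P$ is i.i.d.\ and uniform, and it determines $\mc H$ almost surely.
\end{lema}
\begin{proof}
For $t\in\Z$, let $J_t=P\cap I_{t,j}$, where $j$ is the index with $P_0+t+j=P$. The size of $J_t$ determines $t$ modulo $N$, and $J_{t+N}=J_t+N$. So the sets $J_t\subset[t,t+w)$ are non-empty and distinct. Given a word $x_P$, let $\xi_t\in\{0,\dots,k-1\}$ be its sum over $J_t$ modulo $k$, and put $\Phi(t)=t+\ell+\xi_t$. For $x_P=C_P$, the map $\Phi$ sends each point of $\mc H$ to the next one.

Let $t_0$ be the first point of $\mc H$ in $[-a,\infty)$, and condition on $t_0$. The values of the headers from $t_0$ on are i.i.d.\ and uniform. Given these values, $C_{P\cap[t_0,\infty)}$ is uniform subject to the prescribed sums over the sets $J_t$, $t\in\mc H$. A uniform i.i.d.\ word, read along $t_0,\Phi(t_0),\dots$, has exactly the same description. Since $t_0<-a+\ell+k$ and $a$ is arbitrary, $C_P$ is i.i.d.\ and uniform.

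Next we show that any two forward orbits of $\Phi$ merge almost surely. Follow both, always moving the one that is behind, until they occupy the same point. This reveals $\xi$ at points $s_1<s_2<\cdots$. Among any three of these points, two belong to the same orbit, so $s_{i+2}-s_i\ge\ell\ge2w$. Hence each $J_{s_i}$ meets at most one other such set. The sums of a uniform word over two distinct non-empty sets are independent and uniform. Prescribing the first $i$ revealed values fixes $s_1,\dots,s_i$, so it is an event of probability $k^{-i}$. Thus, until they merge, the orbits behave as independent walks with steps uniform on $\{\ell,\dots,\ell+k-1\}$. Their distance $g$ is eventually always less than $\ell+k$. They merge if one makes $g$ steps of size $\ell+1$ and the other $g$ steps of size $\ell$, which has probability bounded from below. So they merge almost surely.

Let $a\to\infty$ through multiples of $N$. With probability tending to $1$, all orbits starting in $[-a,-a+\ell+k)$ merge before they reach a given finite window. One of them follows $\mc H$. Hence the orbit of $-a$, which is a function of $C_P$, agrees with $\mc H$ on that window with probability tending to $1$.
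\end{proof}

\subsubsection{Recovery is generic at the threshold}

Let $\BB$ be split and $\mb Y\sim\nu_\eta$. We keep the compact set $\mc K$ from the proof of Theorem~\ref{range}(B). Let $\mc U_\eps$ be the set of $\kappa\in\mc K$ such that, for $\mb X\sim\kappa$ independent of $\mb Y$, some function of $(\mb M,\mb Y)$ differs from $X_0$ with probability less than $\eps$. The function can be taken to depend on finitely many coordinates, so $\mc U_\eps$ is open in $\mc K$.

\begin{prop}\label{dense}
Each set $\mc U_\eps$ is dense in $\mc K$.
\end{prop}
\begin{proof}
Fix $\kappa\in\mc K$, $n\ge1$ and $0<\eps<1$. It suffices to find a measure in $\mc U_{9\eps}$ whose marginal on $[0,j)$ is within $5\eps+j/n$ of that of $\kappa$ in total variation, for all $j\le n$.

\emph{Parameters.} Let $\tau_K$ be the probability that $\omega$ has a divisor in $\BB\setminus\BB_K$. By coprimality, $\tau_K=1-d/d(\BB_K)\to0$. Choose an integer $R>n/\eps$, put $R'=2(R+n)+1$, and choose $K$ with $R'\tau_K<\eps$. Let $P_0=\mc F_{\BB_K}$, with $N$ and $\mc P$ as above.

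We have $\supp\mb Y=P_\omega\cap P'_\omega$, where the two sets are given by \eqref{mirsky} for $\BB_K$ and for $\BB\setminus\BB_K$. They are independent, and $P_\omega$ is uniform on $\mc P$. The indicator process of $P_\omega'$ is ergodic under $S^N$, so $P'_\omega$ meets every residue class modulo $N$. Hence $P_\omega=\supp\mb Y+N\Z$ is a function of $\mb Y$. Also, $\PP([0,n)\subset P'_\omega)\ge1-n\tau_K>0$. So all the sets $P\cap[0,n)$, $P\in\mc P$, are admissible.

We may therefore apply Lemma~\ref{rect} to the marginal of $\kappa$ on $[0,n)$, obtaining $m$, $m_0$ and $W$. Choose $\ell\ge2w$ with $R'(2m+w)/\ell<\eps$ and $R'^2/\ell<\eps$, and let $(\mb C,\mc H)$ be as in Lemma~\ref{header}. Put $t_1=\ell+k+m+w$. By that lemma there is $t_2\ge t_1$ such that, for every $P\in\mc P$, the set $\mc H\cap[-t_1,t_1]$ can be computed from $C_{P\cap[-t_2,t_2]}$ with error probability less than $\eps/R'$. Finally, choose $L\ge K$ with $R'(2t_2+1)\tau_L<\eps$, and an integer $q>R'$ such that
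\begin{equation}\label{crt}
q\equiv1\pmod N,\qquad b\mid q\ \text{ for all }b\in\BB_L\setminus\BB_K.
\end{equation}
Such a $q$ exists because $\BB$ is split.

\emph{The process.} Place independent copies of $(\mb C,\mc H)$ on the progressions $u+q\Z$, $0\le u<q$, through the maps $t\mapsto u+qt$. We get a stationary pair $(\widetilde{\mb C},\widetilde{\mc H})$ on $\Z$. By \eqref{crt}, $u+qt\in P$ if and only if $t\in P-u$. So $\widetilde C_P$ is i.i.d.\ and uniform for each $P\in\mc P$.

The \emph{rectangle with corner $u$} is $\{u+s+qt:0\le s<n,\ 0\le t<m\}$. For $v\in\Z$, let $(t,s)$ be the lexicographically least pair with $t\ge0$, $|s|\le R$ and $v+s-qt\in\widetilde{\mc H}$. Let $Q(v)$ be the rectangle with corner
\[
v-((-s)\bmod n)-q\,(t\bmod m).
\]
It is the cell containing $v$ in the grid of rectangles based at $v+s-qt$. Call a rectangle $Q$ \emph{active} if it meets no header and $Q(v)=Q$ for all $v\in Q$. Active rectangles are disjoint and are determined by $\widetilde{\mc H}$. Define $\mb X$ from $\widetilde{\mb C}$ by overwriting them with independent copies of $W$. This process is stationary.

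Given $\widetilde{\mc H}$, the overwritten symbols were i.i.d., uniform and independent of the others. The trace of $P$ on the rectangle with corner $u$ corresponds to $(P-u)^*$. So Lemma~\ref{rect}(b) gives
\begin{equation}\label{samelaw}
(X_P,\widetilde{\mc H})\sim(\widetilde C_P,\widetilde{\mc H})\qquad\text{for every }P\in\mc P.
\end{equation}
Every admissible set lies in some $P\in\mc P$, so the law of $\mb X$ belongs to $\mc K$.

\emph{Approximation.} For $|s|\le R+n$, let $a_s$ be the least $t\ge0$ with $s-qt\in\widetilde{\mc H}$. These $R'$ variables are i.i.d., they are less than $\ell+k$, and their atoms have mass at most $1/\ell$. Let $\mc E$ be the event that
\begin{itemize}
\item $s+qt\notin\widetilde{\mc H}$ whenever $|s|\le R+n$ and $-m-w<t<m$, and
\item the minimum of the $a_s$ is attained at a single index $s_*$, and $|s_*|\le R-n$.
\end{itemize}
By a union bound and symmetry,
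\[
\PP(\mc E^c)\le R'(2m+w)/\ell+R'^2/\ell+4n/R'<4\eps.
\]
On $\mc E$, all points $s+qt$ with $|s|<n$ and $|t|<m$ lie outside the headers and use the grid based at $s_*-qa_{s_*}$. So $Q(0)$ is active.

Given that $0$ lies in an active rectangle, its position in it is uniform, by stationarity. Thus, with probability at least $1-5\eps-j/n$, the interval $[0,j)$ lies in one of the first $m_0$ rows of an active rectangle. This event depends only on $\widetilde{\mc H}$. By Lemma~\ref{rect}(a), conditionally on it $X_{[0,j)}$ has the law prescribed by $\kappa$. This is the required approximation.

\emph{Decoding.} Let $\Lambda=\{s+qt:|s|\le R+n,\ |t|\le t_2\}$ and fix $P\in\mc P$. The event $\mc E$ and the rectangle $Q(0)\subset\Lambda$ are determined by the points $s+qt\in\widetilde{\mc H}$ with $|s|\le R+n$ and $|t|\le t_1$. By \eqref{samelaw} and the choice of $t_2$, they can be computed from $X_{P\cap\Lambda}$ with error probability less than $\eps$. With probability greater than $1-5\eps$, the event $\mc E$ holds and $0$ is in one of the first $m_0$ rows of $Q(0)$. By Lemma~\ref{rect}(c), $X_0$ can therefore be computed from $X_{P\cap\Lambda}$ with error probability less than $7\eps$.

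We use this with $P=P_\omega$, which is a function of $\mb Y$ and is independent of $\mb X$. If $\Lambda\subset P'_\omega$, then $\mb M$ agrees with $\mb X$ on $P_\omega\cap\Lambda$. By \eqref{crt}, an element of $\BB_L\setminus\BB_K$ divides $\omega+s+qt$ only if it divides $\omega+s$. Hence
\[
\PP(\Lambda\not\subset P'_\omega)\le R'\tau_K+R'(2t_2+1)\tau_L<2\eps.
\]
So the law of $\mb X$ lies in $\mc U_{9\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
If (i) holds, then $h(T)=\HH(\mb M|\mb Y)\le d\log k$, and in the case of equality Proposition~\ref{bern} applies. This gives (ii). If $h(T)<d\log k$, then (i) and the last assertion follow from Theorem~\ref{main}.

For the remaining case, Proposition~\ref{dense} and Baire's theorem give $\kappa\in\bigcap_j\mc U_{1/j}$. For $\mb X\sim\kappa$, the symbol $X_0$ is almost surely a fixed Borel function of $(\mb M,\mb Y)$. Almost every ergodic component of $\kappa$ has the same property and lies in $\mc K$, so we may take $\kappa$ ergodic. Then $\HH(\mb X)=\HH(\mb M|\mb Y)=d\log k$, and $\mb X$ is Bernoulli by Proposition~\ref{bern}. By Ornstein's isomorphism theorem~\cite{Or}, it is a representation of $T$. Its Pinsker algebra is trivial, so by Lemma~\ref{getY} the process $\mb M$ determines $\mb Y$, and hence also $\mb X$.
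\end{proof}

\appendix
\section{Limits of Mirsky measures}

\subsection{Ergodicity of the limits}

\begin{prop}\label{limits}
Every weak limit of Mirsky measures is ergodic. For $0<p<1$, the law of the i.i.d.\ process with $\PP(Y_0=1)=p$ is a limit of Mirsky measures with $d(\BB)\ge p$.
\end{prop}
\begin{proof}
Suppose that the Mirsky measures of $\BB^1,\BB^2,\dots$ converge to $\nu$. Let $g_i(\omega)$ be the indicator that $\omega$ has no divisor in $\BB^i$. It is a function of the independent valuations $v_\pi(\omega)$. Passing to a subsequence, we may assume that $g_i$ converges weakly in $L^2(\widehat\Z)$ to a function $g$ of the valuations, with $0\le g\le1$. Let the superscript $(R)$ denote conditional expectation given the $v_\pi$ with $\pi\le R$. The $\sigma$-algebra involved is atomic, so $g_i^{(R)}\to g^{(R)}$ a.e.

Fix a finite $A\subset\Z$ and an integer $R>\operatorname{diam}A$. For a prime $\pi>R$, at most one of the valuations $v_\pi(\omega+a)$, $a\in A$, is non-zero. So the total variation distance between their joint law and the product of its marginals is
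\[
\frac{|A|}{\pi}\Big(1-\Big(1-\frac1\pi\Big)^{|A|-1}\Big)\le\frac{|A|^2}{\pi^2}.
\]
Summing over $\pi>R$, we get
\[
\Big|\E\prod_{a\in A}g_i(\omega+a)-\E\prod_{a\in A}g_i^{(R)}(\omega+a)\Big|\le\frac{|A|^2}{R}.
\]
Let $i\to\infty$ and then $R\to\infty$. This gives $\nu(y_a=1\text{ for }a\in A)=\E\prod_{a\in A}g(\omega+a)$. Therefore $\nu$ is the law of $(\mb 1[U_n<g(\omega+n)])_{n\in\Z}$, where the $U_n$ are i.i.d., uniform on $[0,1]$ and independent of $\omega$. It is a factor of the product of an ergodic rotation and a Bernoulli shift, so it is ergodic.

For the second assertion, use the divergence of $\sum1/\pi$ to choose finite sets $\BB^i$ of primes greater than $i$ with $p\le d(\BB^i)\le p+1/i$. Then $g_i^{(R)}=d(\BB^i)$ for $i\ge R$, and so $g\equiv p$.
\end{proof}

\subsection{Proof of Corollary~\ref{universal}}

Let $\mc N$ be the set of Mirsky measures with $d(\BB)\ge p$. By Proposition~\ref{limits}, its closure is a compact set of ergodic measures. By the uniqueness of the ergodic decomposition, the barycentres of probability measures on $\overline{\mc N}$ form a closed face. Hence $p_*(\mc N)\ge p$, and (i) implies (ii) by Theorem~\ref{main}(A). Clearly (ii) implies (iii).

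Assume (iii). By upper semicontinuity and Proposition~\ref{limits}, we have $\HH(\mb M|\mb Y)=h(T)$ also when $\mb Y\amalg\mb X$ is i.i.d.\ with $\PP(Y_0=1)=p$. So $h(T)\le p\log k$ by Lemma~\ref{sat}, and Example~\ref{ex:full} excludes equality.\qed

\end{document}
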